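\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[letterpaper,textwidth=6.9in,textheight=9.6in,centering]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[The Campi--Gardner--Gronchi conjecture]
{A short proof of the Campi--Gardner--Gronchi conjecture and its extension to all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\R^n$, $n\ge3$, be an origin-symmetric convex body with inradius $r$, and let $B$ be the unit ball. We prove that $|K\cap\rho B|^{1/(n-1)}$ is a concave function of $\rho$ for $\rho\ge\sqrt{n-2}\,r$. For $n=3$ this settles a conjecture of Campi, Gardner and Gronchi. Both the exponent $1/(n-1)$ and the order $\sqrt n$ of the threshold are optimal.
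\end{abstract}

\maketitle

\section{Introduction}

The conjecture of Campi, Gardner and Gronchi \cite{CGG} asserts that, for every origin-symmetric convex body $K\subset\R^3$,
\begin{equation}\label{cgg}
 \rho\longmapsto |K\cap\rho B|^{\frac12}\quad\text{is concave on }[r,\infty).
\end{equation}
Here $|\cdot|$ is volume, $B$ is the Euclidean unit ball centered at the origin, and
\[
 r=\max\{t>0:tB\subset K\}
\]
is the \emph{inradius} of $K$.

For an origin-symmetric convex body $K\subset\R^n$, put
\[
 \alpha_K(\rho)=|K\cap\rho B|.
\]
The Brunn--Minkowski inequality shows that $\alpha_K^{1/n}$ is concave. On $(0,r]$ nothing better holds, since there $\alpha_K(\rho)=|B|\rho^n$. The question is whether one dimension is gained once the ball is no longer contained in $K$, that is, whether
\begin{equation}\label{gain}
 \alpha_K^{\frac1{n-1}}\quad\text{is concave on }[r,\infty).
\end{equation}
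Campi, Gardner and Gronchi proved that \eqref{gain} is true for $n=2$ and false for every $n\ge4$. In the plane, $B$ may even be replaced by any origin-symmetric convex body, with $r$ the relative inradius; this more general statement fails for all $n\ge3$. The one undecided case of \eqref{gain} was thus \eqref{cgg}. To our knowledge it has remained open, and no substitute for \eqref{gain} was known when $n\ge4$.

A second concavity property of $\alpha_K$ is the \emph{(B)-property}:
\begin{equation}\label{Bprop}
 t\longmapsto\log\alpha_K(e^t)\quad\text{is concave on }\R.
\end{equation}
Its Gaussian prototype is due to Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}. The planar case of \eqref{Bprop} was obtained by Livne Bar-on \cite{LB}, and the general case by Cordero-Erausquin and Rotem \cite{CER}. For arbitrary origin-symmetric bodies in place of $B$, it follows from the logarithmic Brunn--Minkowski inequality, proved in the recent preprint \cite{OAI}, which we do not use. However, \eqref{Bprop} gives the concavity of $\alpha_K^{1/(n-1)}$ only where
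\[
 \rho\,\alpha_K'(\rho)\le(n-1)\,\alpha_K(\rho).
\]
For a slab, this condition fails at every radius.

We treat the remaining radii by slicing $K$ parallel to a hyperplane that supports both $K$ and its inball. This leads to the following result.

\begin{theorem}\label{main}
Let $n\ge3$, and let $K\subset\R^n$ be an origin-symmetric convex body with inradius $r$. Then
\begin{equation}\label{conc}
 \rho\longmapsto|K\cap\rho B|^{\frac1{n-1}}
 \quad\text{is concave on }\big[\sqrt{n-2}\,r,\infty\big).
\end{equation}
In particular, the Campi--Gardner--Gronchi conjecture \eqref{cgg} is true. Moreover,
\begin{itemize}
\item the exponent $1/(n-1)$ cannot be increased, even if $\sqrt{n-2}$ is replaced by a larger constant;
\item for all sufficiently large $n$, the constant $\sqrt{n-2}$ cannot be replaced by $\frac12\sqrt{n-1}$.
\end{itemize}
\end{theorem}

After a linear transformation, the theorem applies to any centered ellipsoid in place of $B$.

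Section 2 contains the proof of \eqref{conc}. Its first two steps give the conjecture, and the third handles $n\ge4$. Section 3 proves the two optimality statements and formulates a conjecture on the exact threshold for $n\ge4$, which we do not determine.

\section{A short proof}

We use Pr\'ekopa's theorem \cite{Pre}, that marginals and convolutions of log-concave functions are log-concave, and the following strong form of the (B)-property of the ball.

\begin{lemma}[Cordero-Erausquin and Rotem \cite{CER}]\label{Blemma}
Let $\phi$ be an even, integrable, log-concave function on $\R^n$ that is positive near the origin. For every symmetric matrix $A$ and every $\rho>0$, the function
\[
 t\longmapsto\log\int_{e^{tA}\rho B}\phi(x)\,dx
\]
is concave on $\R$.
\end{lemma}

A proof of the lemma is recalled at the end of this section.

Put $k=n-1\ge2$, and write points of $\R^n$ as $(z,y)\in\R\times\R^k$. The ball $rB$ touches the boundary of $K$ at two antipodal points. After a rotation, we therefore have
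\begin{equation}\label{slab}
 rB\subset K\subset\{(z,y):|z|\le r\}.
\end{equation}
To be able to differentiate twice, we replace the indicator of $K$ by
\[
 \phi(z,y)=\mathbf 1_{[-r,r]}(z)\,\exp\!\big(-j\dist((z,y),K)^2\big),\qquad j\ge1.
\]
This function is even, integrable and log-concave, and it is $C^1$ on the slab in \eqref{slab}. Let $\alpha(\rho)=\int_{\rho B}\phi$. As $j\to\infty$, we have $\alpha\to\alpha_K$ pointwise by dominated convergence. Since $\alpha_K$ is continuous, it is enough to show that $\alpha^{1/k}$ is concave on $(\sqrt{k-1}\,r,\infty)$ for each $j$.

Fix $\rho>\sqrt{k-1}\,r$; in particular $\rho>r$. Multiply $\phi$ by a constant so that $\alpha(\rho)=1$. With $\Pi(z,y)=(0,y)$, define
\[
 a(t)=\int_{e^t\rho B}\phi,\qquad b(t)=\int_{e^{t\Pi}\rho B}\phi,
 \qquad D=a'(0),\qquad T=b'(0).
\]
Thus $a$ dilates the ball in all directions, while $b$ dilates it only parallel to the slab. Step 1 shows that both are $C^2$ near $0$. We have $a(0)=b(0)=1$, $\rho\alpha'(\rho)=D$ and $\rho^2\alpha''(\rho)=a''(0)-D$. Hence the desired inequality $(\alpha^{1/k})''(\rho)\le0$ is equivalent to
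\begin{equation}\label{goal}
 a''(0)\le D+\frac{k-1}{k}D^2.
\end{equation}

\medskip
\noindent\textit{Step 1.}
For $|z|\le r$, $s\ge0$ and $\tau\in\R$, let
\[
 \psi(z,s)=\int_{S^{k-1}}\phi(z,s\omega)\,d\omega,
 \qquad
 m(z,\tau)=\int_{|y|\le e^\tau}\phi(z,y)\,dy=\int_0^{e^\tau}s^{k-1}\psi(z,s)\,ds.
\]
By \eqref{slab}, the point $(z,0)$ lies in $K$. The nonnegative convex function $s\mapsto\dist((z,s\omega),K)^2$ thus vanishes at $s=0$, and so it is nondecreasing for $s\ge0$. It follows that $\psi$ is nonincreasing in $s$. Since $m_\tau=e^{k\tau}\psi(z,e^\tau)$, we obtain
\begin{equation}\label{mono}
 0<m_\tau\le k\,m,\qquad m_{\tau\tau}\le k\,m_\tau .
\end{equation}
The functions $m$, $m_\tau$ and $m_{\tau\tau}$ are continuous on $[-r,r]\times\R$.

Set $\tau(z,t)=\frac12\log(e^{2t}\rho^2-z^2)$. For $t$ near $0$,
\[
 a(t)=\int_{-r}^r m\big(z,\tau(z,t)\big)\,dz,
 \qquad
 b(t)=\int_{-r}^r m\big(z,\tau(z,0)+t\big)\,dz.
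\]
At $t=0$ we have $\tau_t=u$ and $\tau_{tt}=-2u(u-1)$, where
\[
 u=u(z)=\frac{\rho^2}{\rho^2-z^2}\ge1 .
\]
In what follows, $m$ and its derivatives are evaluated at $(z,\tau(z,0))$, and integrals are taken over $z\in[-r,r]$. Then $\int m=1$, and
\begin{equation}\label{der}
\begin{aligned}
 D&=\int m_\tau u, &\qquad a''(0)&=\int\big(m_{\tau\tau}u^2-2m_\tau u(u-1)\big),\\
 T&=\int m_\tau, & b''(0)&=\int m_{\tau\tau}.
\end{aligned}
\end{equation}

\medskip
\noindent\textit{Step 2.}
Lemma \ref{Blemma}, with $A$ the identity, gives
\[
 a''(0)\le D^2 .
\]
If $0<D\le k$, then $D^2\le D+\frac{k-1}kD^2$, and \eqref{goal} follows. From now on we assume $D>k$.

If $n=3$, then $k=2$, and \eqref{mono} and \eqref{der} yield
\begin{equation}\label{arch}
 a''(0)\le\int m_\tau\big(2u^2-2u(u-1)\big)=2D .
\end{equation}
Since $D>2$, we have $2D\le D+\frac12D^2$. This proves \eqref{goal} for $n=3$, and with it the conjecture \eqref{cgg}.

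\medskip
\noindent\textit{Step 3.}
Let $k\ge3$. For $|z|\le r$ we have $\rho^2-z^2\ge(k-2)r^2$, and so
\begin{equation}\label{ubound}
 0\le(k-2)(u-1)=\frac{(k-2)z^2}{\rho^2-z^2}\le\frac{z^2}{r^2}\le1 .
\end{equation}
Subtract the two second derivatives in \eqref{der}. As $u^2-1\ge0$, the inequalities \eqref{mono} and \eqref{ubound} give
\[
\begin{aligned}
 a''(0)-b''(0)&=\int\big(m_{\tau\tau}(u^2-1)-2m_\tau u(u-1)\big)\\
 &\le\int m_\tau\,(u-1)\big(2k-2+(k-2)(u-1)\big)\\
 &\le(2k-1)(D-T).
\end{aligned}
\]
Lemma \ref{Blemma}, now with $A=\Pi$, gives $b''(0)\le T^2$. Therefore
\begin{equation}\label{second}
 a''(0)\le T^2+(2k-1)(D-T).
\end{equation}

Next we locate $T$. By \eqref{mono}, $T\le k\int m=k$. The function $z\mapsto m(z,\tau(z,0))$ is a marginal of the even log-concave function $\phi\mathbf 1_{\rho B}$. It is therefore even and log-concave, hence nonincreasing in $|z|$. Chebyshev's integral inequality then gives $\int m\,z^2\le r^2/3$. Using \eqref{mono} and \eqref{ubound} once more, we get
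\[
 D-T=\int m_\tau(u-1)\le\frac{k}{k-2}\int m\,\frac{z^2}{r^2}\le\frac{k}{3(k-2)}\le1 .
\]
Since $D>k$, we conclude that
\[
 k-1\le T\le k.
\]
Finally, expanding both sides verifies the identity
\[
 D+\frac{k-1}kD^2-T^2-(2k-1)(D-T)=(k-T)(T-k+1)+\frac{k-1}{k}(D-k)^2 .
\]
Its right-hand side is nonnegative, so \eqref{second} implies \eqref{goal}. The proof of \eqref{conc} is complete. \qed

\begin{remark}
Inequality \eqref{arch} says that, for $\rho>r$, the area of $K\cap\rho S^2$ divided by $\rho$ is nonincreasing. This is an elementary consequence of Archimedes' theorem on spherical zones, and we claim no novelty for it. Compare the isoperimetric inequality for subsets of equatorial zones in \cite{CGG} and the three-dimensional work of Sudakov and Zalgaller \cite{SZ}. The slab \eqref{slab} is also used by Lata\l a and Oleszkiewicz \cite{LO} in their study of Gaussian dilations. The point of Step 2 is that \eqref{arch} and the (B)-property cover complementary ranges of $D$. For $n\ge4$ they no longer do, and the dilation $e^{t\Pi}$ closes the gap.
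\end{remark}

\medskip
\noindent\textit{Proof of Lemma \ref{Blemma}.}
The argument is essentially that of \cite{CER}, written for the ball; its scheme goes back to \cite{CFM}. Convolving with Gaussians and passing to the limit in $L^1$, we may assume that $\phi=e^{-V}$ with $V$ smooth, even and convex. After a linear change of variables, we may also assume that $\rho=1$ and check concavity only at $t=0$. Throughout this proof, integrals over balls and spheres carry the weight $e^{-V}$, and $S=\partial B$.

Let $Lw=\Delta w-\nabla V\cdot\nabla w$. The weighted Reilly formula \cite{KM1} states that, for a smooth function $w$ on $sB$ with outer normal derivative $f$ on $sS$,
\begin{equation}\label{reilly}
 \int_{sB}(Lw)^2=\int_{sB}\big(\|\nabla^2w\|^2+\nabla^2V\,\nabla w\cdot\nabla w\big)
 +\int_{sS}\Big(Hf^2+\frac1s|\nabla_Sw|^2-2\nabla_Sw\cdot\nabla_Sf\Big).
\end{equation}
Here $\nabla_S$ is the tangential gradient, $\|\cdot\|$ is the Hilbert--Schmidt norm, and $H=(n-1-x\cdot\nabla V)/|x|$.

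If $f$ is a smooth odd function on $sS$, then $\int_{sS}f=0$, so the Neumann problem $Lw=0$, $\partial_\nu w=f$ is solvable. Inserting its solution in \eqref{reilly} and completing the square gives the inequality of Kolesnikov and Milman \cite{KM2},
\begin{equation}\label{km}
 \int_{sS}\frac{H}{|x|}f^2\le\int_{sS}|\nabla_Sf|^2 .
\end{equation}
Let $h$ be a smooth odd function on $B$, with radial derivative $h'$. Apply the divergence theorem to the field $e^{-V}h^2x/|x|^2$, which is $O(|x|)$ at the origin, and use \eqref{km} on each sphere. This yields
\[
 \int_Sh^2=\int_B\Big(\frac{2hh'}{|x|}-\frac{h^2}{|x|^2}+\frac{H}{|x|}h^2\Big)
 \le\int_B\big((h')^2+|\nabla_Sh|^2\big)=\int_B|\nabla h|^2 .
\]
Applying this to each coordinate, we see that the symmetric bilinear form
\[
 Q(X,Y)=\int_B\Big(\sum_{i}\nabla X_i\cdot\nabla Y_i+\nabla^2V\,X\cdot Y\Big)-\int_SX\cdot Y
\]
is positive semidefinite on smooth odd vector fields.

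Let $g=\tr A-\nabla V\cdot Ax$, and let $\bar g$ be its weighted mean over $B$. Since $\nabla g=-\nabla^2V\,Ax-A\nabla V$, integration by parts shows that
\begin{equation}\label{ibp}
 \int_B\nabla g\cdot Y=-Q(Ax,Y)
\end{equation}
for every smooth vector field $Y$. The integral $I(t)$ of $e^{-V}$ over $e^{tA}B$ equals the Lebesgue integral of $e^{t\tr A-V(e^{tA}x)}$ over $B$. Hence $I'(0)=\int_Bg$ and $I''(0)=\int_B(g^2+\nabla g\cdot Ax)$. By \eqref{ibp},
\[
 I''(0)-\frac{I'(0)^2}{I(0)}=J-Q(Ax,Ax),\qquad\text{where } J=\int_B(g-\bar g)^2 .
\]

Let $w$ solve $Lw=\bar g-g$ in $B$, with $\partial_\nu w=0$ on $S$. As $g$ is even, so is $w$. Integration by parts and \eqref{ibp} give $J=\int_B\nabla g\cdot\nabla w=-Q(Ax,\nabla w)$, while \eqref{reilly} gives $J\ge Q(\nabla w,\nabla w)$. Consequently
\[
 0\le Q(Ax+\nabla w,Ax+\nabla w)\le Q(Ax,Ax)-J,
\]
which means that $(\log I)''(0)\le0$. \qed

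\section{Optimality and a conjecture on the exact threshold}

Both optimality statements in Theorem \ref{main} come from the slab
\[
 P=\{(z,y):|z|\le1\},\qquad
 \alpha_P(\rho)=\kappa_k\int_{-1}^1(\rho^2-z^2)^{k/2}\,dz\quad(\rho\ge1),
\]
where $\kappa_k$ is the volume of the unit ball of $\R^k$. For $R\ge1$, the convex body $P\cap RB$ has inradius $1$, and $\alpha_{P\cap RB}=\alpha_P$ on $(0,R]$. So any concavity property on $[cr,\infty)$ that holds for all origin-symmetric convex bodies also holds for $\alpha_P$ on $[c,\infty)$.

\medskip
\noindent{\bf The exponent.}
We have $\alpha_P(\rho)\sim2\kappa_k\rho^k$ as $\rho\to\infty$. If $p>1/k$, then $\alpha_P^{\,p}$ grows faster than linearly, so it is not concave on any half-line.

\medskip
\noindent{\bf The threshold.}
Fix $\rho>1$. The formulas \eqref{der} remain valid for $\phi=\mathbf 1_P/\alpha_P(\rho)$, and now $m_\tau=km$ and $m_{\tau\tau}=k^2m$. Let $\E$ and $\Var$ refer to the probability density on $[-1,1]$ proportional to $(\rho^2-z^2)^{k/2}$. Then
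\[
 D=k\,\E u,\qquad a''(0)=k(k-2)\,\E u^2+2k\,\E u .
\]
By \eqref{goal}, the inequality $(\alpha_P^{1/k})''(\rho)\le0$ is equivalent to
\begin{equation}\label{var}
 (k-2)\Var u\le\E u\,(\E u-1).
\end{equation}

Take $\rho=\sqrt k/2$ with $k>4$, and substitute $z=s/2$, $s\in[-2,2]$. As $k\to\infty$, uniformly in $s$,
\[
 \Big(1-\frac{s^2}k\Big)^{k/2}\longrightarrow e^{-s^2/2},
 \qquad
 k(u-1)=\frac{s^2}{1-s^2/k}\longrightarrow s^2 .
\]
Let $G$ be a standard Gaussian variable conditioned on $|G|\le2$. It follows that
\[
 k\big[(k-2)\Var u-\E u\,(\E u-1)\big]\longrightarrow\Var(G^2)-\E G^2 .
\]
Put $d=2e^{-2}\big/\int_0^2e^{-s^2/2}\,ds$. The integral exceeds $1.19$, so $d<0.228$. Integration by parts gives $\E G^2=1-d$ and $\E G^4=3-7d$. Therefore
\[
 \Var(G^2)-\E G^2=1-4d-d^2>0 .
\]
Thus \eqref{var} fails at $\rho=\frac12\sqrt{n-1}$ for all large $n$. By continuity it also fails for slightly larger $\rho$, so $\alpha_P^{1/k}$ is not concave on $[\frac12\sqrt{n-1},\infty)$. This completes the proof of Theorem \ref{main}. \qed

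\begin{remark}
For $n\ge3$, no choice of threshold allows $B$ to be replaced by an arbitrary origin-symmetric convex body. For the double cone $C=\{(z,y):|z|+|y|\le1\}$ and $\rho\ge1$,
\[
 |P\cap\rho C|^{1/k}=\kappa_k^{1/k}\Big(\int_{-1}^1(\rho-|z|)^k\,dz\Big)^{1/k}.
\]
By Minkowski's inequality in $L^k$, this is a strictly convex function of $\rho$.
\end{remark}

Let $c_n$ be the least $c\ge1$ such that $\alpha_K^{1/(n-1)}$ is concave on $[cr,\infty)$ for every origin-symmetric convex body $K\subset\R^n$. Theorem \ref{main} gives $c_3=1$ and
\[
 \frac12\le\liminf_{n\to\infty}\frac{c_n}{\sqrt n}\le\limsup_{n\to\infty}\frac{c_n}{\sqrt n}\le1 .
\]
For a slab, equality holds in both upper bounds in \eqref{mono} and in $b''(0)\le T^2$. This suggests that slabs determine $c_n$ in every dimension.

\medskip
\noindent{\bf Conjecture.}
For every $n\ge4$, the constant $c_n$ is the least $c\ge1$ such that \eqref{var} holds for all $\rho>c$.

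\end{document}
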